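# Ordering wavevector and exact phase stiffness of Fulde-Ferrell superfluids at T > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how thermal fluctuations renormalize the ordering wavevector $Q$ of a neutral Fulde-Ferrell (FF) superfluid. For the full Ginzburg-Landau action with weak current-current coupling in $d\in\{2,3\}$, we prove that all but a fraction $O(T)$ of the pair weight stays near the mean-field wavenumber. This excludes the collapse of $Q$ predicted by renormalization-group theory. In $d=2$ we then solve the nonlinear theory of phase fluctuations for any ratio of temperature to weak anisotropy, starting from the Bethe ansatz for the Kardar-Parisi-Zhang equation. The transverse stiffness is not renormalized. The shift of $Q$, the longitudinal stiffness and the pair-correlation exponent all follow from one linear integral equation. We obtain the asymptotically exact Kosterlitz-Thouless temperature of the FF state, and the exact law by which its order is lost as isotropy is restored.

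## I. Introduction

A Fermi mixture with mismatched Fermi surfaces may pair at nonzero momentum, forming a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state [1]. In an isotropic system the direction of this momentum is chosen spontaneously. The transverse phase stiffness of the FF state then vanishes, and its fluctuations are as strong as those of a smectic [2–4].

The fate of such states at $T>0$ has been studied by several methods. The renormalization-group (RG) calculation of Ref. [5] found that the ordering wavevector flows to zero in $d\in\{2,3\}$, even when the transverse stiffness is finite. Pairing-fluctuation theories find instabilities in the continuum and, recently, on lattices [6]. An analysis of the Lifshitz point argues against long-range order in isotropic systems for $d<4$, but allows it in uniaxial ones in $d=3$ [7]. In $d=2$, anisotropy or spin-orbit coupling is expected to permit a Kosterlitz-Thouless (KT) phase, whose transition temperature has been computed from harmonic phase actions [2, 8].

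The harmonic approximation is not controlled here: the anharmonic coupling is of order one at the transition, however weak the anisotropy. The closest result that includes it is due to Golubović and Wang [9]. They mapped the isotropic two-dimensional smectic onto the Kardar-Parisi-Zhang (KPZ) equation and obtained its scaling exponents.

We establish two results. The first is a rigorous bound for the action of Ref. [5], including amplitude fluctuations and vortices, which shows that the wavevector does not collapse. The second is the solution of the weakly anisotropic problem in $d=2$. It gives the complete crossover functions between the harmonic and KPZ regimes, and with them the transition temperature.

Section II introduces the action and proves the bound. Section III reduces the two-dimensional problem to a phase model, and Sec. IV expresses its free energy through one function. We compute that function in Sec. V, collect the physical results in Sec. VI, and conclude in Sec. VII.

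## II. Effective action

We consider a complex field with weight $e^{-H/T}$, where

$$
H=\int_{\vec x}\Big[m^2|\phi|^2+u|\phi|^4+\frac Z2|\nabla\phi|^2+\frac Y2|\nabla^2\phi|^2+\frac X2\vec J^{\,2}+\frac W2\sum_{i<j}|\partial_i\partial_j\phi|^2\Big].\tag{1}
$$

Here $\vec J={\rm Im}(\phi^*\nabla\phi)$, while $m^2,Z<0$, $u,Y>0$ and $X,W\ge0$. For $W=0$ this is the action of Ref. [5]. The $W$ term is the leading anisotropy of a square or cubic lattice.

The system is a torus of volume $V$. We write $\phi=V^{-1/2}\sum_{\vec q}\phi_{\vec q}e^{i\vec q\vec x}$ and keep the $N$ modes with $q\le\Lambda$, where $\Lambda$ exceeds the ordering wavenumber. In this section $T\le1$, and $c,C$ denote positive constants independent of $T$ and $V$.

### A. FF states

A plane wave $\Delta_0e^{iQ_0z}$ along a lattice axis is stationary when

$$
Z+2YQ_0^2+X\Delta_0^2=0,\qquad m^2+\tfrac12ZQ_0^2+\tfrac12YQ_0^4+2u'\Delta_0^2=0,\tag{2}
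$$

with $u'=u+XQ_0^2/2$. These equations have a solution with $Q_0,\Delta_0>0$ for small $X$. Let $H_0$ be its energy, and define

$$
\psi=(\nabla^2+Q_0^2)\phi,\qquad \nu=|\phi|^2-\Delta_0^2 .
$$

Since $\vec J^{\,2}=|\phi|^2|\nabla\phi|^2-\frac14|\nabla\nu|^2$, integration by parts gives

$$
\int\vec J^{\,2}=\int\Big[Q_0^2|\phi|^4-|\phi|^2{\rm Re}(\phi^*\psi)-\tfrac34|\nabla\nu|^2\Big].
$$

Using Eq. (2), we obtain the identity

$$
H-H_0=\int\Big[\frac Y2|\psi|^2+u'\nu^2-\frac X2\nu\,{\rm Re}(\phi^*\psi)-\frac{3X}8|\nabla\nu|^2+\frac W2\sum_{i<j}|\partial_i\partial_j\phi|^2\Big].\tag{3}
$$

We next bound the two $X$ terms, writing $\|\cdot\|$ for the $L^2$ norm. The cutoff implies $\|\nabla\nu\|\le2\Lambda\|\nu\|$. It also implies $\psi=\chi*\phi$ for a fixed, rapidly decaying function $\chi$, so that $|\psi|^2\le C(1+|\chi|*|\nu|)$. Multiplying by $|\psi|^2$ and integrating, we find

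$$
\|\psi^2\|^2\le C\|\psi\|^2+C\|\psi^2\|\,\|\nu\| .
$$

Hence $\|\psi^2\|\le C(\|\psi\|+\|\nu\|)$, and

$$
2\int|\nu\phi\psi|\le\|\nu\|^2+\Delta_0^2\|\psi\|^2+\|\nu\|\,\|\psi^2\|\le C(\|\psi\|^2+\|\nu\|^2).
$$

There is therefore an $X_0>0$ such that, for $X<X_0$, every configuration satisfies

$$
H-H_0\ge c\,(\|\psi\|^2+\|\nu\|^2).\tag{4}
$$

In particular, the FF state is a ground state. We assume $X<X_0$ from now on.

### B. Bound on the ordering wavevector

Let $\Xi(T)=\int\prod_{\vec q}d^2\phi_{\vec q}\,e^{-(H-H_0)/T}$. Jensen's inequality gives

$$
\langle H-H_0\rangle\le2T\,[\ln\Xi(2T)-\ln\Xi(T)].\tag{5}
$$

To bound $\Xi(2T)$ we use Eq. (4) together with $c\nu^2\ge T\nu-T^2/4c$. The integral becomes Gaussian, and for $V\to\infty$

$$
\ln\Xi(2T)\le CV+\sum_{\vec q}\ln\frac{2\pi T}{c(q^2-Q_0^2)^2+T}\le N\ln T+CV .
$$

The last step holds because $\ln|q^2-Q_0^2|$ is integrable.

To bound $\Xi(T)$ we use the Gibbs variational principle. The trial field is the allowed axial plane wave closest to the FF state, plus independent complex Gaussian modes of variance $T$. Its entropy is $N\ln(\pi eT)$, and its mean excess energy is at most $CTV+o(V)$. Thus $\ln\Xi(T)\ge N\ln T-CV$.

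The terms $N\ln T$ cancel in Eq. (5). With Eq. (4) we arrive at

$$
\limsup_{V\to\infty}\Big[\frac1V\sum_{\vec q}(q^2-Q_0^2)^2\langle|\phi_{\vec q}|^2\rangle+\big\langle(|\phi|^2-\Delta_0^2)^2\big\rangle\Big]\le CT .\tag{6}
$$

This holds in $d=2$ and $d=3$, with or without anisotropy. The total pair weight is $\Delta_0^2+O(\sqrt T)$, and only $O(T)$ of it lies outside any fixed shell around $q=Q_0$. A condensate of density $n_c$ at wavenumber $Q$ must obey $|Q^2-Q_0^2|\le(CT/n_c)^{1/2}$.

The low-temperature flows of Ref. [5] end in a weakly depleted uniform condensate ($d=3$) or a uniform KT phase ($d=2$). Either would put almost all of the weight near $q=0$, so both are excluded.

## III. Model

We now take $d=2$ and write $\phi=|\phi|e^{iQ_0z+i\theta}$. To leading order in gradients,

$$
\psi=(-2Q_0e+i\partial_x^2\theta)\phi,\qquad e=\partial_z\theta+\frac{(\partial_x\theta)^2}{2Q_0}.
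$$

Eliminating the massive field $\nu$ from Eq. (3) gives the smectic action [3] with an anisotropy term:

$$
S=\frac1{2T}\int dx\,dz\,\big[Be^2+K(\partial_x^2\theta)^2+\rho(\partial_x\theta)^2\big],\tag{7}
$$

$$
B=4YQ_0^2\Delta_0^2-\frac{X^2Q_0^2\Delta_0^4}{2u'},\qquad K=Y\Delta_0^2,\qquad\rho=WQ_0^2\Delta_0^2 .
$$

Two dimensionless numbers characterize it,

$$
s=2Q_0\sqrt{K/B},\qquad g=s^4B\rho/T^2 .\tag{8}
$$

For $X=0$ one has $s=1$.

We study the limit $T,W\to0$ at fixed $g$. With $x\sim T^{-1}$, $z\sim T^{-2}$ and $\theta\sim1$, every term of Eq. (7) is of order one, including the cubic and quartic ones. The omitted terms are smaller by a factor $T^2$. Short-wavelength modes shift the parameters by relative amounts that vanish with $T$, and rotational symmetry prevents them from generating $\rho$ at $W=0$. Vortices have a finite core energy, so their fugacity is exponentially small. Equation (7) therefore governs this limit, which contains the transition at $T\sim\sqrt{B\rho}$.

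## IV. Free energy

We rescale $\theta=-sh$, $z=z_0t$ and $x\to x_0x$, with

$$
x_0=\frac{s^3B}{Q_0T},\qquad z_0=\frac{s^5B^2}{Q_0T^2}.
$$

The action becomes

$$
S=\frac12\int dx\,dt\,\Big[\mathcal E^2+\tfrac14(\partial_x^2h)^2+g(\partial_xh)^2\Big],\qquad\mathcal E=\partial_th-\tfrac12(\partial_xh)^2 .\tag{9}
$$

We work on a long cylinder of circumference $\ell$ in $x$. In both $h$ and $\mathcal E$ we keep the transverse modes with physical momentum below $\Lambda_\perp$. The scaled cutoff $\Lambda_\perp x_0$ diverges in our limit.

For $g=0$ we follow Ref. [9] and set $\xi=\mathcal E-\frac12\partial_x^2h$. The integral of $\mathcal E\,\partial_x^2h$ is a boundary term, so the action is $S_0=\frac12\int\xi^2$. The Jacobian is constant, because $\partial[(\partial_xh)^2]_q/\partial h_q$ is proportional to the mean slope, which vanishes. Thus $h$ obeys the KPZ equation

$$
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi\tag{10}
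$$

with unit white noise. Its stationary slope is also white noise, so the mean velocity at large $\ell$ is $v=\Lambda_\perp x_0/2\pi$. We define the centered generating function

$$
\varepsilon(\sigma)=\lim_{\ell\to\infty}\lim_{t\to\infty}\frac1{\ell t}\ln\Big\langle\exp\Big[-\sigma\int(\partial_th-v)\Big]\Big\rangle_{\rm KPZ},\tag{11}
$$

where the integral runs over a cylinder of length $t$. Removing the cutoff gives the Cole-Hopf solution of Eq. (10) up to a constant velocity [10], which drops out of $\varepsilon$.

Now let $g>0$. We use the equivalence between an aligning field and a stress, familiar from smectics [11]. Impose a mean transverse slope $\alpha_x$, add a source $j\int\partial_th$, and substitute

$$
h(x,t)=\tilde h(x+\alpha_xt,t)+\alpha_xx+(g+\tfrac12\alpha_x^2)\,t
$$

with $\tilde h$ periodic. This respects the cutoff and gives $\mathcal E=\tilde{\mathcal E}+g$. With $\sigma=g+j$ we find

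$$
S[h]+j\int\partial_th=S_0[\tilde h]+\int\Big[\sigma\big(\partial_t\tilde h+g+\tfrac12\alpha_x^2\big)-\tfrac12g^2\Big].
$$

A Legendre transform in $j$ yields the free energy density at fixed mean slopes $\alpha_t$ and $\alpha_x$,

$$
\mathcal F=\varepsilon^*\big(v+g+\tfrac12\alpha_x^2-\alpha_t\big)+g\alpha_t+{\rm const},\tag{12}
$$

where $\varepsilon^*$ is the Legendre transform of $\varepsilon$.

The minimum lies at $\alpha_x=0$ and $\alpha_t=v+g-\varepsilon'(g)$. The Hessian there is diagonal, with entries $1/\varepsilon''(g)$ and $g$. In physical units, the renormalized stiffnesses and wavevector are

$$
\rho_\perp=\rho,\qquad\rho_\parallel=\frac B{\varepsilon''(g)},\qquad Q=Q_{\rm iso}+\frac{Q_0T^2}{s^4B^2}\,[\varepsilon'(g)-g].\tag{13}
$$

Here $Q_{\rm iso}=Q_0-T\Lambda_\perp/(2\pi sB)$ is the wavevector of the isotropic system. It is the only cutoff-dependent quantity. It remains to compute $\varepsilon(\sigma)$ for $\sigma>0$.

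## V. Integral equation

### A. Finite ring

Let $E_\ell(n)=\lim_{t\to\infty}t^{-1}\ln\langle e^{nh}\rangle$ for the Cole-Hopf solution on a ring. Our input is the Bethe-ansatz result of Brunet and Derrida, Eqs. (26)–(29) of Ref. [12]. In terms of their function $\mathsf B$, put $f(\tau)=e^{-\tau^2/2\ell}\,\mathsf B(1+2\tau/\ell)$. The result then reads

$$
f(\tau)-f(-\tau)=n\int_0^\tau f(-\tau')f(\tau-\tau')\,d\tau',\qquad E_\ell=\frac n2f''(0)-\frac{n^3}{12}-\frac n{24}.\tag{14}
$$

Here $f(0)=1$ and $\mathsf B$ is even. At each order in $n$ one takes the $\mathsf B$ of slowest growth in the imaginary direction.

We recast this as a functional equation of the type used by Prolhac and by Barraquand and Le Doussal [13]. Define

$$
M(\lambda)=1+n\int_0^\infty e^{-\lambda\tau}f(\tau)\,d\tau .
$$

The Laplace transform of Eq. (14) says that $1/M(\lambda)=1-n\int_0^\infty e^{-\lambda\tau}f(-\tau)\,d\tau$. Hence

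$$
M(\lambda)-\frac1{M(-\lambda)}=n\int_{-\infty}^\infty e^{-\lambda\tau}f(\tau)\,d\tau\equiv e^{\ell\lambda^2/2}b(\lambda).
$$

Evenness of $\mathsf B$ gives $b(\lambda)=b(1-\lambda)$. Dividing the last equation by $M(\lambda)$ shows that $b/M$ is even, so $b(\lambda+1)/b(\lambda)=M(-\lambda)/M(\lambda)$. The solution of slowest growth is

$$
b(\lambda)=\zeta M(\lambda)\prod_{m\ge1}M(m+\lambda)M(m-\lambda)e^{-2n/m},
$$

with a constant $\zeta$.

Set $U(k)=\ln[M(ik)M(-ik)]$. Cauchy's formula gives $\ln M(\lambda)=\int\frac{dk}{2\pi}\frac{U(k)}{\lambda-ik}$ for ${\rm Re}\,\lambda>0$. Since $f'(0)=n/2$, we also have $\ln M=n/\lambda+[nf''(0)-n^3/6]/\lambda^3+\dots$ at large $\lambda$. Together these relations yield

$$
1-e^{-U}=\zeta\,e^{-\ell k^2/2-\kappa*U},\qquad n=\int\frac{dk}{2\pi}U,\qquad E_\ell+\frac n{24}=-\int\frac{dk}{4\pi}k^2U,\tag{15}
$$

with the kernel

$$
\kappa(k)=\frac1\pi\sum_{m\ge1}\frac{k^2}{m(m^2+k^2)}=\frac1\pi\int_0^\infty\frac{1-\cos k\omega}{e^\omega-1}\,d\omega .\tag{16}
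$$

The same kernel appears in Sutherland's treatment of the quantum Toda chain [14]. It grows as $\pi^{-1}\ln|k|$. The integral representation gives two further properties:

$$
-\int\varphi\,(\kappa*\varphi)=\frac1\pi\int_0^\infty\frac{|\hat\varphi(\omega)|^2}{e^\omega-1}\,d\omega\ge0\quad\text{if }\int\varphi=0,\tag{17}
$$

$$
P*\kappa-\kappa=P,\qquad P(k)=\frac1{\pi(1+k^2)} .\tag{18}
$$

### B. Thermodynamic limit

Equation (15) was obtained as a series around $n=0$, whereas Eq. (11) requires $n=-\sigma\ell$ with $\ell\to\infty$. We continue it by a convexity argument in the manner of Yang and Yang [15].

With $U=-\ell w$ and $\zeta=-e^{\ell\mu}$, Eq. (15) is the stationarity condition of

$$
I_\ell[w]=\int dk\,\Big[\Phi_\ell(w)+\tfrac12k^2w-\tfrac12w\,(\kappa*w)\Big],\qquad\Phi_\ell(w)=\frac1\ell\int_0^w\ln(e^{\ell w'}-1)\,dw',
$$

on the set $w\ge0$, $\int w=2\pi\sigma$. By Eq. (17) and $\Phi_\ell''\ge1$, this functional is strongly convex. The $k^2$ term dominates the logarithmic growth of $\kappa$, so a unique minimizer $w_\ell$ exists. It is positive, since $\Phi_\ell'(0^+)=-\infty$, and therefore solves Eq. (15).

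The linearized equation has the form identity plus compact, and convexity excludes a zero mode. By the implicit function theorem, $w_\ell$ is analytic in $\sigma>0$. By uniqueness it agrees with the series solution at small $\sigma$. The function $E_\ell(n)$ is also analytic for real $n$, being the nondegenerate leading eigenvalue of a positive transfer operator on a finite ring. Thus $w_\ell$ gives $E_\ell(-\sigma\ell)$ for all $\sigma>0$.

Let $I$ be the functional with $\Phi_\ell$ replaced by $w^2/2$. We have

$$
0\le\tfrac12w^2-\Phi_\ell(w)\le C\ell^{-3/2}\sqrt w,\qquad\Big(\int\sqrt w\Big)^2\le\pi\int(1+k^2)w .
$$

So $w_\ell$ is a minimizing sequence for $I$, and it converges in $L^2$ to the minimizer $w$. Its second moments are bounded, so the interaction term converges. Because $I[w_\ell]\to I[w]$, the second moment converges too. The term $-n/24$ in $E_\ell$ is the mean velocity, which Eq. (11) subtracts. We obtain

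$$
w=\max\big(0,\ \mu-\tfrac12k^2+\kappa*w\big),\qquad\varepsilon=\frac1{4\pi}\int k^2w\,dk.\tag{19}
$$

The function $w$ is even, continuous and compactly supported.

We now show that the equation is linear on a single interval, using the translation argument of obstacle problems. Put $F=w-\kappa*w$. Then $F\ge\mu-k^2/2$, with equality wherever $w>0$, and Eq. (18) gives $F-P*F=w$. Consider

$$
D(k)=F(k)-\tfrac12[F(k+\delta)+F(k-\delta)]-\tfrac12\delta^2,
$$

which tends to $-\delta^2/2$ at infinity. At a positive maximum of $D$ we would have $F>\mu-k^2/2$, hence $w=0$, hence $D-P*D\le0$. This is impossible at a maximum of a nonconstant function.

Therefore $D\le0$ for all $\delta$, and $F+k^2/2$ is convex. The set where it takes its minimum $\mu$ is an interval $[-a,a]$, and $w$ vanishes for $|k|\ge a$. Differentiating Eq. (19), we find that the odd function $y=-w'$ solves

$$
\boxed{\;y(k)-\int_{-a}^a\kappa(k-k')\,y(k')\,dk'=k\;}\tag{20}
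$$

By Eq. (17) there is exactly one odd solution for each $a>0$. In terms of it,

$$
\sigma=\frac1{2\pi}\int_{-a}^aky\,dk,\qquad\varepsilon=\frac1{12\pi}\int_{-a}^ak^3y\,dk .\tag{21}
$$

### C. Edge identities

The derivatives needed in Eq. (13) can be expressed through the edge value

$$
R(a)=y(a).
$$

Its role is similar to that of the dressed charge in the Bose gas [16].

Write Eq. (20) as $Ay=k$. By Eq. (17), a function $\varphi$ with $\int\varphi=0$ and $A\varphi={\rm const}$ must vanish. There is thus a unique $p$ with $Ap={\rm const}$ and $\int p=1$, and it is even. Put $r=p(a)$ and $\kappa_\pm=\kappa(k-a)\pm\kappa(k+a)$. Differentiation with respect to $k$ and to $a$ gives

$$
Ay'=1-R\kappa_+,\qquad Ap'=-r\kappa_-,\qquad A\,\partial_ay=R\kappa_-,\qquad A\,\partial_ap={\rm const}+r\kappa_+ .
$$

Multiply the second relation by $y$ and integrate. The left side is $\int kp'=2ar-1$. By Eq. (20) at $k=\pm a$, the right side is $-2r(R-a)$. Hence $2rR=1$.

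The combinations $r\,\partial_ay+Rp'$ and $R\,\partial_ap+ry'$ have zero integral, and $A$ maps them to constants. They therefore vanish:

$$
\partial_ay=-2R^2p',\qquad\partial_ap=-\frac{y'}{2R^2}.
$$

Take fixed functions $\varphi_o$ (odd) and $\varphi_e$ (even). On integrating by parts the boundary terms cancel, leaving

$$
\frac d{da}\int\varphi_oy=2R^2\int\varphi_o'\,p,\qquad\frac d{da}\int\varphi_ep=\frac1{2R^2}\int\varphi_e'\,y .
$$

The choices $\varphi_o=k$ and $\varphi_o=k^3$ give $d\sigma/da$ and $\varepsilon'(\sigma)=\frac12\int k^2p$. The choice $\varphi_e=k^2/2$ then gives $d\varepsilon'/da$. The outcome is

$$
\frac{d\sigma}{da}=\frac{R^2}\pi,\qquad\frac{d\varepsilon'}{da}=\frac{\pi\sigma}{R^2},\qquad\varepsilon''=\frac{\pi^2\sigma}{R^4}.\tag{22}
$$

Finally, $R$ is strictly increasing. To see this, extend $p$ by zero and translate its support to $[-2a,0]$. Let $G_a={\rm const}-p+\kappa*p$, with the constant chosen so that $G_a$ vanishes on that interval. Equation (18) gives $P*G_a-G_a=p$, so $r=(P*G_a)(0)$.

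We use the following minimum principle: a function that tends to $+\infty$, is nonnegative on an interval, and equals its own $P$-average outside it, is nonnegative everywhere. Apply it first to $G_a$, and then to $(1+\delta)G_a-G_{a'}$ with $a'>a$. Letting $\delta\to0$ gives $G_a\ge G_{a'}$, strictly on $[-2a',-2a)$. Thus $r$ decreases and $R=1/(2r)$ increases.

### D. Remarks on the derivation

Equation (6) is a mathematical theorem. The two-dimensional solution is exact in the sense usual for Bethe-ansatz calculations. It relies on the power counting of Sec. III, on the continuum limit and analyticity of the transfer-matrix eigenvalue, and on Eq. (14), which Ref. [12] derives with replicas. No expansion in the anharmonic coupling has been made. Below we also use standard KT theory [17] to pass from stiffnesses to correlations and vortex unbinding.

## VI. Results in d = 2

### A. Wavevector, stiffness and pair correlations

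At large distances the pair correlation function behaves as

$$
\langle\phi(\vec x)\phi^*(0)\rangle\propto e^{iQz}\Big(\frac{x^2}{\rho_\perp}+\frac{z^2}{\rho_\parallel}\Big)^{-\eta/2},\qquad\eta=\frac T{2\pi\sqrt{\rho_\parallel\rho_\perp}} .
$$

Given $T$ and $\rho$, fix $a$ by

$$
\frac{s^4B\rho}{T^2}=g=\sigma(a)=\frac1\pi\int_0^aR(a')^2\,da' .
$$

Equations (13) and (22) then give our main result:

$$
\boxed{\;\eta=\frac{s^2}{2R(a)^2},\qquad\rho_\parallel=\frac{B\,R(a)^4}{\pi^2g},\qquad\rho_\perp=\rho\;}\tag{23}
$$

$$
\boxed{\;Q=Q_{\rm iso}+\frac{Q_0T^2}{s^4B^2}\Big[\pi\int_0^a\frac{\sigma(a')}{R(a')^2}\,da'-g\Big]\;}\tag{24}
$$

The function $R$ is universal, since Eq. (20) contains no parameter other than $a$.

The uniform mode of the noise in Eq. (10) is independent of the other modes and contributes exactly $\sigma^2/2$ to $\varepsilon$. The remainder is convex, so $\varepsilon''\ge1$. Consequently $\rho_\parallel\le B$ and $Q\ge Q_{\rm iso}$ for every $g$.

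### B. Limiting regimes

For $g\gg1$ the interval is wide. We may then expand the Fourier symbol of $A$, which is $(1-e^{-|\omega|})^{-1}=|\omega|^{-1}+\frac12+\dots$. Multiply the $k^2$ term of $I$ by a parameter $\tau$, so that $2\pi\varepsilon=\partial_\tau\min I$ at $\tau=1$. The leading problem is a logarithmic gas, minimized by $w=\tau(4\sigma/\tau-k^2)^{1/2}$. The first correction to $I$ is $\frac14\int w^2=\frac83\tau^{1/2}\sigma^{3/2}$. Therefore

$$
\varepsilon=\frac{g^2}2+\frac{2g^{3/2}}{3\pi}+\dots,\qquad\frac B{\rho_\parallel}=1+\frac1{2\pi\sqrt g}+\dots\tag{25}
$$

This can be checked without the Bethe ansatz. One-loop perturbation theory for Eq. (7) gives

$$
\frac B{\rho_\parallel}-1=\frac{BT}{2Q_0^2}\int\frac{d^2q}{(2\pi)^2}\frac{q_x^4}{(Bq_z^2+\rho q_x^2+Kq_x^4)^2}=\frac1{2\pi\sqrt g},
$$

in agreement with Eq. (25).

The regime $g\ll1$ is inaccessible to perturbation theory. Since $\kappa=O(k^2)$, Eq. (20) gives $y\simeq k$, $R\simeq a$ and $g\simeq a^3/3\pi$. Then $\varepsilon\simeq(3\pi g)^{5/3}/30\pi$, which matches the tail of the Derrida-Lebowitz function [18]. As $\rho\to0$ we find

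$$
\eta\simeq\frac12\Big(\frac{T^2}{3\pi sB\rho}\Big)^{2/3},\qquad\rho_\parallel\simeq\frac{3B}\pi(3\pi g)^{1/3},\qquad Q-Q_{\rm iso}\simeq\frac{Q_0T^2}{6s^4B^2}(3\pi g)^{2/3}.\tag{26}
$$

These powers are the ones implied by KPZ scaling [9]. Harmonic theory would give $\eta\propto\rho^{-1/2}$ and a constant $\rho_\parallel$.

### C. Kosterlitz-Thouless transition

Vortices unbind at $\eta=1/4$ [17]. Their fugacity vanishes in our limit, so they do not screen the stiffnesses below the transition. The function $R$ increases from zero and is unbounded by Eqs. (22) and (25). There is therefore exactly one transition, at

$$
\boxed{\;T_{KT}=s^2\sqrt{\frac{B\rho}{\sigma(a_c)}},\qquad R(a_c)=\sqrt2\,s\;}\tag{27}
$$

This is asymptotically exact for $W\to0$. Below $T_{KT}$ the system is a superfluid with nonzero wavevector, for arbitrarily weak anisotropy.

The harmonic value $\frac\pi2\sqrt{B\rho}$ is an upper bound, and its relative error does not vanish with $W$. As an estimate for $s=1$, truncating Eq. (25) gives $T_{KT}\approx1.42\sqrt{B\rho}$.

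Above $T_{KT}$, Eqs. (23)–(26) apply up to the exponentially large spacing of free vortices. At $W=0$ the transition temperature is zero, as for a two-dimensional smectic [19].

### D. Relation to the RG flow

Reference [5] extracts $Q^2$ from the ratio of the quadratic and quartic gradient coefficients. In our notation this is the relation $Q_0^2=s^2B/4K$. It holds for the bare parameters, but fluctuations do not preserve it. In the isotropic system the running moduli behave as $B\sim q_x^{1/2}$ and $K\sim q_x^{-1/2}$ [9]. Their ratio does flow to zero, while the wavevector remains $Q_{\rm iso}$. What shifts $Q$ is the total derivative $\partial_z\theta$, which is absent from the truncated action of Ref. [5].

## VII. Conclusion

We have proved that, at low temperature and weak current-current coupling, thermal fluctuations do not drive the FF wavevector to zero in $d=2$ or $d=3$. In $d=2$ we have solved the nonlinear phase theory with weak anisotropy and obtained $Q$, both stiffnesses, the exponent $\eta$ and $T_{KT}$ from Eq. (20). As isotropy is restored, both stiffnesses vanish and $\eta$ diverges, while $Q$ stays finite.

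The solution is specific to two dimensions. In isotropic three-dimensional systems, Eq. (6) locates the pair weight but does not determine the asymptotic decay of correlations. We have not treated charged systems or $T=0$.
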